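\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft

\title{Type II Anyon Superconductivity without an Upper Critical Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We determine the high field behavior of the nonlinear theory whose London
limit describes the type II anyon superconductor. For every Chern-Simons
coupling $k>0$ and every quartic coupling $\lambda>0$ the upper critical field
is infinite, and the condensate density grows as $k\sqrt H$. For
$\lambda\ge1$ we prove that the ground state energy density at mean induction
$b$ is $b^2/2+kb^{3/2}+C_\lambda k^2b+o(b)$, where $C_\lambda$ is given by
sums over the triangular lattice. The minimum is taken over all periodic
configurations, with any number of vortices in the cell. For $0<\lambda<1$
the last coefficient is fixed to within $3\times10^{-5}$. We also obtain the
high field magnetization curve and the crossover which replaces Abrikosov's
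transition when $k$ is small.

\end{abstract}

\pacs{PACS numbers: 74.20.-z, 74.20.De, 11.15.Kc}

\narrowtext

Fetter, Hanna and Laughlin \cite{fhl} found that a gas of anyons can expel a
magnetic field, and Banks and Lykken \cite{bl} described this state by an
order parameter. Kim, Kim and Lee \cite{kkl} recognized in the resulting
action the London limit of the Abelian Higgs model with a Chern-Simons term.
They solved for its vortex, found two penetration depths and a repulsion
between vortices, and computed the lower critical field $H_{c1}$. Their
treatment holds only while the vortex cores are far apart. They left the upper
critical field $H_{c2}$ as an open question, to be settled once the higher
powers of the fields are restored. In this paper we restore the
Landau-Ginzburg potential and answer that question. We show that the mixed
state never ends, and we compute its energy, condensate and magnetization in
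strong fields without assuming any arrangement of the vortices.

The charged vortices of this model go back to Paul and Khare \cite{pk}. The
existence of symmetric vortices is proved in Ref.~\cite{cgsy}, and their
interactions and stability are studied in Refs.~\cite{jkkp,leask,fadh}.
Leask \cite{leask} lists the lattice phases as a problem for the future.
Periodic solutions are known in self-dual \cite{cy} and nonrelativistic
\cite{rs} Chern-Simons models. Two precedents are close to the physics found
here. A magnetic field can force a condensate through Gauss' law, as was shown
in Ref.~\cite{anber} for a mixed Chern-Simons term and a homogeneous scalar
which is neutral under the applied field. Also, a charged Bose gas on a fixed
background has no upper critical field at zero temperature \cite{fl,ka}; the
Coulomb energies of its square and triangular lattices are compared in
Ref.~\cite{fl}. On the mathematical side, Di Fratta and Slastikov \cite{ds}
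and Cheng \cite{cheng} recently deduced from a theorem of Ref.~\cite{oai} that
the triangular lattice minimizes the quartic energy in the lowest Landau level
of a fixed uniform field. We use their argument as one step. The new problem
is to control the magnetic field and the long range electric field generated
by the state itself, uniformly in the size of the system, including the case
where the net quartic interaction is attractive.

We consider the Lagrangian density
\begin{equation}
L=-{1\over4}F_{\mu\nu}F^{\mu\nu}
+{k\over4}\epsilon^{\mu\nu\tau}A_\mu F_{\nu\tau}
+{1\over2}\overline{D_\mu\phi}\,D^\mu\phi
-{\lambda\over8}\left(1-|\phi|^2\right)^2 ,
\label{lag}
\end{equation}
with $D_\mu=\partial_\mu-iA_\mu$. Setting $|\phi|=1$ gives the model of
Ref.~\cite{kkl}. In the notation used there, $k=2\sqrt\Pi$, the unit of length
is $1/\mu$ and the unit of magnetic field is $\mu^2/2e$. The coherence length
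is now $\xi=\lambda^{-1/2}$. At $k=0$ the superconductor is of type II for
$\lambda>1$, with $H_{c2}=\lambda/2$ \cite{abri}.

By a {\em state} we mean a smooth static pair $(\phi,{\bf A})$ which is
periodic, up to gauge transformations, under some lattice. The cell may have
any shape and may hold any number of flux quanta. We write
$\langle\cdot\rangle$ for the cell average and set
\[
\rho=|\phi|^2,\qquad r=\langle\rho\rangle,\qquad
B=\partial_1A_2-\partial_2A_1,\qquad b=\langle B\rangle .
\]
The energy does not depend on the signs of $k$ and $b$, so we take $k>0$ and
$b\ge0$. Its density is
\begin{equation}
{\cal E}={1\over2}\left\langle|{\bf D}\phi|^2+B^2
+{\lambda\over4}(1-\rho)^2+|\nabla A_0|^2+\rho A_0^2\right\rangle ,
\label{energy}
\end{equation}
where $A_0$ is the periodic solution of Gauss' law
\begin{equation}
\left(-\nabla^2+\rho\right)A_0=kB .
\label{gauss}
\end{equation}
Equivalently, the electric part of the energy is a maximum over periodic
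functions $\alpha$,
\begin{equation}
{1\over2}\left\langle|\nabla A_0|^2+\rho A_0^2\right\rangle
=\max_\alpha\left\langle k\alpha B-{1\over2}|\nabla\alpha|^2
-{1\over2}\rho\alpha^2\right\rangle .
\label{dual}
\end{equation}
It is infinite if $\phi\equiv0$ and $b>0$. The ground state energy $F(b)$ is
the infimum of ${\cal E}$ over all states with mean induction $b$.

Let ${\cal T}$ be the triangular lattice with cells of unit area. We define
\begin{eqnarray}
\Theta(t)&=&\sum_{n\in{\cal T}}e^{-\pi(1+4t)|n|^2},\qquad
\beta=\Theta(0)=1.159595\ldots,\nonumber\\
\gamma&=&\int_0^\infty\left(\Theta(t)-1\right)dt
=\sum_{n\ne0}{e^{-\pi|n|^2}\over4\pi|n|^2}=0.010993\ldots,
\label{const}\\
\Lambda&=&1+(\lambda-1)\beta,\qquad C_\lambda={\Lambda\over8}+\gamma .
\nonumber
\end{eqnarray}
The first three shells, of six vectors each with
$\pi|n|^2=(2\pi/\sqrt3)\times1,3,4$, give the digits shown. The number $\beta$
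is the Abrikosov ratio, and $\gamma$ is the Coulomb constant of
Ref.~\cite{fl}. We shall also need the function
\begin{equation}
g(r)={(2b-\lambda)r\over4}+{k^2b^2\over2r}+{\Lambda\over8}r^2 .
\end{equation}
For $\lambda>1$ it is strictly convex, and its minimum lies at the positive
root $r_*$ of
\begin{equation}
\Lambda r_*^3+(2b-\lambda)r_*^2=2k^2b^2 .
\label{cubic}
\end{equation}
We shall prove three statements.

(i) {\em Fix $k>0$ and $\lambda\ge1$. As $b\to\infty$,}
\begin{equation}
F(b)={b^2\over2}+kb^{3/2}+C_\lambda k^2b+o(b).
\label{main}
\end{equation}

(ii) {\em Fix $k>0$ and $0<\lambda<1$. As $b\to\infty$,}
\begin{equation}
C_\lambda-3\times10^{-5}\le{F(b)-b^2/2-kb^{3/2}\over k^2b}\le C_\lambda+o(1).
\label{typeone}
\end{equation}
{\em In both cases, states with ${\cal E}\le F(b)+o(b)$ have
$r=k\sqrt b+O(b^{1/4})$.}

(iii) {\em Fix $\lambda>1$, and let $k$ and $b$ vary in any way such that
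$r_*/b\to0$. Then}
\begin{equation}
F(b)={b^2\over2}+{\lambda\over8}+g(r_*)+\gamma k^2b+o(r_*^2),
\label{cross}
\end{equation}
{\em and states with ${\cal E}\le F(b)+o(r_*^2)$ have $r/r_*\to1$.}

\noindent
We call the states mentioned in these statements {\em nearly minimal}. For
comparison with (ii), the square lattice has $1.18034$ and $0.01405$ in place
of $\beta$ and $\gamma$. This raises the coefficient by more than
$4\times10^{-4}$ for every $\lambda>0$.

We begin by rewriting the energy in the manner of Bogomol'nyi \cite{bogo}. Put
$\bar D=D_1+iD_2$ and $J={\rm Im}(\overline{D_1\phi}\,D_2\phi)$, so that
$|{\bf D}\phi|^2=|\bar D\phi|^2+2J$. Let $Z$ be a Lipschitz function, smooth
near zero, with $Z(0)=0$. The periodic vector field
$\rho^{-1}Z(\rho)\,{\rm Im}(\bar\phi\,{\bf D}\phi)$ has curl
$2Z'(\rho)J-Z(\rho)B$, and therefore
\begin{equation}
\langle2Z'(\rho)J\rangle=\langle Z(\rho)B\rangle .
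\label{jac}
\end{equation}
Averaging Eq.~(\ref{gauss}) gives $\langle\rho(A_0-a)\rangle=0$ with
$a=kb/r$. Using this and Eq.~(\ref{jac}) with $Z=\rho$, and completing the
square in $B-b$, we obtain the exact identity
\begin{equation}
{\cal E}={b^2\over2}+{\lambda\over8}+g(r)
+{\lambda-1\over8}\left(\langle\rho^2\rangle-\beta r^2\right)+W+R ,
\label{ident}
\end{equation}
where
\begin{equation}
W={1\over2}\langle|\nabla A_0|^2\rangle,\qquad
R={1\over2}\left\langle|\bar D\phi|^2
+\left(B-b+{\rho-r\over2}\right)^2+\rho(A_0-a)^2\right\rangle .
\end{equation}

The upper bounds come from a triangular vortex lattice. Let $\psi$ solve
$\bar D\psi=0$ in the uniform field $b$, on the triangular cell with one flux
quantum, with $\langle|\psi|^2\rangle=1$. The Fourier coefficients of
$|\psi|^2$ lie at the wave vectors $p=\sqrt{2\pi b}\,n$, $n\in{\cal T}$, and
have squared modulus $e^{-\pi|n|^2}$. In particular
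$\langle|\psi|^4\rangle=\beta$. Given $r\le b$, let $\chi$ be the periodic
solution with zero mean of
\[
\nabla^2\chi=-{r\over2}\left(|\psi|^2-1\right),
\]
so that $\chi=O(r/b)$. We add $(-\partial_2\chi,\partial_1\chi)$ to the
uniform vector potential and take $\phi=ce^{-\chi}\psi$, with $c$ fixed by
$\langle\rho\rangle=r$. Then
\[
\bar D\phi=0,\qquad\rho=r|\psi|^2+O(r^2/b),\qquad
B-b+{\rho-r\over2}=O(r^2/b).
\]
Gauss' law reads $(-\nabla^2+\rho)(A_0-a)=q$, where
$q=kB-a\rho=-kb(|\psi|^2-1)+O(kr)$ has zero mean. We apply Eq.~(\ref{dual})
with $q$ in place of $kB$ and drop the term $-\rho\alpha^2/2$. This gives
\[
W+{1\over2}\langle\rho(A_0-a)^2\rangle
\le{1\over2}\sum_{p\ne0}{|q_p|^2\over p^2}
=k^2b\left(\gamma+O(r/b)\right).
\]
Hence, for every $\lambda>0$,
\begin{equation}
F(b)\le{b^2\over2}+{\lambda\over8}+g(r)+\gamma k^2b
+O\!\left({r\over b}\left(r^2+k^2b\right)\right).
\label{upper}
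\end{equation}
The choice $r=k\sqrt b$ proves the upper bounds in (i) and (ii). In (iii),
Eq.~(\ref{cubic}) gives $k^2b\le(1+o(1))r_*^2$, and the choice $r=r_*$ proves
the upper bound.

For the lower bounds we must first exclude a collapse of the condensate into
dense drops. Equation (\ref{ident}) alone does not do this when $\lambda\le1$.
We therefore insert in Eq.~(\ref{dual}) a trial potential which depends on the
local density. Fix $k$ and $\lambda>0$, put $y=\rho/b$ and
$\epsilon=k/\sqrt b$, and define
\begin{eqnarray}
\omega(y)=1-{y\over7},\qquad&\zeta(y)=\sqrt{1-4y/49}&\qquad(y\le1),\nonumber\\
\omega(y)={6\over7\sqrt y},\qquad&\zeta(y)=0&\qquad(y>1),
\end{eqnarray}
together with $z(y)=\int_0^y\zeta$. These functions obey
$\zeta^2+4y\,\omega'^2\le1$. We take $\alpha=\sqrt b\,\omega(y)$. Write
$\phi=|\phi|e^{i\theta}$, ${\bf X}=\nabla|\phi|$ and
${\bf Y}=|\phi|(\nabla\theta-{\bf A})$, so that $J=X_1Y_2-X_2Y_1$. Then
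\[
|{\bf D}\phi|^2-|\nabla\alpha|^2
=\left(1-4y\,\omega'^2\right){\bf X}^2+{\bf Y}^2\ge2\zeta J .
\]
With $Z=bz$ in Eq.~(\ref{jac}) and $h=z/2+\epsilon\omega$, it follows that
\[
{\cal E}\ge\left\langle{1\over2}B^2+bBh-{1\over2}b^2y\,\omega^2
+{\lambda\over8}(1-\rho)^2\right\rangle .
\]
Since $B-b$ has zero mean, we may subtract any constant from $h$ in the
product $(B-b)h$. Subtracting $3\epsilon/2$ and completing the square, we find
\[
\left\langle{1\over2}B^2+bBh\right\rangle\ge
b^2\left\langle{1\over2}+h-{1\over2}\left(h-{3\epsilon\over2}\right)^2
\right\rangle .
\]
Every state therefore satisfies
\begin{equation}
{{\cal E}-b^2/2-kb^{3/2}\over k^2b}\ge\langle\Psi\rangle ,
\label{psi}
\end{equation}
where
\begin{eqnarray*}
\epsilon^2\Psi&=&{1\over2}\Phi(y)
+\epsilon\left[\omega-1+{z\over2}\left({3\over2}-\omega\right)\right]
-{\epsilon^2\over2}\left({3\over2}-\omega\right)^2
+{\lambda\over8}\left(y-{1\over b}\right)^2,\\
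\Phi(y)&=&z-{z^2\over4}-y\,\omega^2 .
\end{eqnarray*}

The function $\Phi$ is nonnegative. Indeed,
$1-x/2-x^2/2\le\sqrt{1-x}\le1-x/2$ on $[0,1]$, so for $y\le1$ we have
$y-y^2/49-8y^3/7203\le z\le y-y^2/49$. Hence
\[
\Phi(y)\ge y^2\left({3\over196}-{y\over98}-{3y\over2401}\right)\ge0
\qquad(y\le1),
\]
and $\Phi$ is constant for $y\ge1$. Near zero, $\Phi=3y^2/196+O(y^3)$. The
square bracket in $\Psi$ equals $3y/28+O(y^2)$, and its modulus is everywhere
at most a constant times $y$. In terms of $u=y/\epsilon=\rho/(k\sqrt b)$ we
thus have, for large $b$,
\begin{mathletters}
\begin{eqnarray}
\Psi&\ge&{\lambda\over16}u^2-{\rm const}\qquad\mbox{for all }u,
\label{psi:a}\\
\Psi&=&\left({\lambda\over8}+{3\over392}\right)u^2+{3\over28}u-{1\over8}
+O(\epsilon^{1/4})\qquad\mbox{for }u\le\epsilon^{-1/4}.
\label{psi:b}
\end{eqnarray}
\end{mathletters}
Equations (\ref{upper}), (\ref{psi}) and (\ref{psi:a}) already show that
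$F(b)=b^2/2+kb^{3/2}+O(b)$ for every $\lambda>0$. They also show that nearly
minimal states have $\langle\rho^2\rangle=O(b)$, and hence $r=O(\sqrt b)$.
Equation (\ref{ident}) then gives
\[
{b\over2r}\left(r-k\sqrt b\right)^2+W+R=O(b),
\]
so that $r=k\sqrt b+O(b^{1/4})$, as asserted. In particular, nearly minimal
states obey
\begin{equation}
r/b\to0,\qquad\langle\rho^2\rangle+W+R+k^2b=O(r^2).
\label{apriori}
\end{equation}

The same bounds hold in case (iii). There we use
\begin{equation}
g(r)-g(r_*)=(r-r_*)^2\left({\Lambda\over8}+{k^2b^2\over2rr_*^2}\right).
\label{convex}
\end{equation}
Combining Eqs.~(\ref{ident}) and (\ref{upper}), we find for nearly minimal
states
\[
{\Lambda\over8}r_*^2-{\Lambda\over4}rr_*+{\lambda\over8}r^2
+{\lambda-1\over8}\left(\langle\rho^2\rangle-r^2\right)+W+R
\le\left(\gamma+o(1)\right)r_*^2 .
\]
Since $\langle\rho^2\rangle\ge r^2$ and $\gamma<\Lambda/8$, the ratio $r/r_*$
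stays away from zero and infinity. As $\lambda>1$, Eq.~(\ref{apriori})
follows.

To get the sharp coefficients we need an inequality in the lowest Landau
level. Let $S_t=e^{t\nabla^2}$. Take a square torus of side $\ell$, with
$\ell^2=2\pi N$ and $N$ an integer, in the uniform field $B=1$. Every solution
of $\bar D\psi=0$ on it satisfies
\begin{equation}
\left\langle\left(S_t|\psi|^2\right)^2\right\rangle
\ge\Theta(t)\,\langle|\psi|^2\rangle^2\qquad(t\ge0).
\label{lll}
\end{equation}
For $t=0$ this is the result of Refs.~\cite{ds,cheng}. Their proof applies to
all $t$, and we recall it. Its input is Theorem 1.2 of Ref.~\cite{oai}, which
reads as follows with the convention
$\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}d^2x$. {\em For every $s>0$ there is
a real radial Schwartz function $f_s$ such that $f_s(x)\le e^{-\pi s|x|^2}$
and $\hat f_s\ge0$ everywhere, with equality in the first relation at the
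nonzero points of ${\cal T}$ and in the second at the nonzero points of the
dual lattice.} By Poisson summation,
\[
\hat f_s(0)-f_s(0)=\Theta(t)-1\qquad{\rm for}\quad s=1+4t .
\]

Let $P$ project on the lowest Landau level, which has dimension $N$. For
$p\in(2\pi/\ell){\bf Z}^2$ one has $Pe^{ip\cdot x}P=e^{-p^2/4}T_p$, where the
magnetic translations $T_p$ are unitary and commute up to the phase
$e^{\pm ip\wedge p'}$. The $T_p$ with $p$ taken modulo $\ell{\bf Z}^2$ form an
orthogonal basis of the $N\times N$ matrices. For normalized $\psi$ put
$\nu(p)=|(\psi,T_p\psi)|^2$, so that $\nu\ge0$ and $\nu(0)=1$. Expanding the
projector on $\psi$ in this basis gives
\[
\nu(p')={1\over N}\sum_{p\ {\rm mod}\ \ell}\nu(p)\,e^{ip\wedge p'} .
\]
Poisson summation over the periods of $\nu$ then yields
$\sum_p\nu(p)f(p/\sqrt{2\pi})=\sum_p\nu(p)\hat f(p/\sqrt{2\pi})$ for radial
Schwartz functions $f$. By Parseval's formula the ratio of the two averages in
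Eq.~(\ref{lll}) is
\begin{eqnarray*}
\sum_p\nu(p)e^{-sp^2/2}
&\ge&1-f_s(0)+\sum_p\nu(p)f_s(p/\sqrt{2\pi})\\
&=&1-f_s(0)+\sum_p\nu(p)\hat f_s(p/\sqrt{2\pi})
\;\ge\;1-f_s(0)+\hat f_s(0)\;=\;\Theta(t),
\end{eqnarray*}
which proves Eq.~(\ref{lll}).

Our states are not in a Landau level. Their magnetic field is uniform only on
average, and in a large cell the vector potential may stray arbitrarily far
from that of a uniform field. We need the following stable form of
Eq.~(\ref{lll}). {\em Consider a sequence of states on arbitrary cells with
$b=r=1$, and bounded real functions $\sigma$ with the same periods. Suppose
that
\begin{equation}
\langle\rho^2\rangle\le M,\qquad
\langle|\bar D\phi|^2\rangle+\langle(B-1)^2\rangle
+\langle|\sigma-\rho|\rangle\to0 ,
\label{hyp}
\end{equation}
with $M$ fixed. Then for every $t\ge0$}
\begin{equation}
\liminf\left\langle(S_t\sigma)^2\right\rangle\ge\Theta(t).
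\label{stable}
\end{equation}
Note that $\sigma$ is close to $\rho$ only in the mean. This is all that
Gauss' law will provide.

We prove Eq.~(\ref{stable}) by cutting off and projecting, as in
Refs.~\cite{as,ds}, inside a window whose position is then averaged. The case
$t=0$ follows from the others, because $S_t$ is a contraction and $\Theta$ is
continuous. So fix $t>0$ and a large $\ell$ with $\ell^2=2\pi N$. Let $Q$ be a
square of side $\ell$ in the plane. We write $\|\cdot\|_m$ for the $L^m$ norm
on $Q$, and $[\,\cdot\,]$ for the average over the center of $Q$ as it runs
through one cell. Let $\eta$ be a smooth cutoff which moves with $Q$. It
vanishes within distance $\sqrt\ell$ of the boundary, equals one beyond
distance $2\sqrt\ell$, and obeys $0\le\eta\le1$ and
$|\nabla\eta|\le2/\sqrt\ell$. Thus $\|\eta\|_2/\ell\to1$ and
$\|\nabla\eta\|_2^2/\ell\to0$ as $\ell\to\infty$.

Solve $\nabla^2\chi=B-1$ in $Q$ with zero boundary values. The elliptic
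estimate on a square gives $\|\nabla\chi\|_4\le c_\ell\|B-1\|_2$. After a
gauge transformation in $Q$, the vector potential is that of the uniform field
plus $(-\partial_2\chi,\partial_1\chi)$. We may then regard $v=\eta\phi$ as a
wave function on the torus $Q$. If $\bar D_0$ refers to the uniform field,
\begin{equation}
\|\bar D_0v\|_2\le\|\phi\nabla\eta\|_2+\|\bar D\phi\|_2
+c_\ell\|B-1\|_2\|\phi\|_4 .
\label{dbar}
\end{equation}
The gap above the lowest level gives $\|v-Pv\|_2^2\le\|\bar D_0v\|_2^2/2$, and
hence $\|{\bf D}_0(v-Pv)\|_2^2\le3\|\bar D_0v\|_2^2/2$. The diamagnetic and
Sobolev inequalities then give $\|v-Pv\|_4\le c\|\bar D_0v\|_2$. Here and
below $c$ is independent of $\ell$.

Let $S_t^Q$ be the heat operator of the torus, and put
${\cal N}(v)=\|S_t^Q|v|^2\|_2^{1/2}$. This is a norm, being the $L^4$ norm of
the family of Hilbert norms $(S_t^Q|v|^2)^{1/2}$, and
${\cal N}(v)\le\|v\|_4$. Applying Eq.~(\ref{lll}) to $Pv$, we get
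\begin{equation}
\Theta(t)^{1/4}\ell^{-1/2}\|v\|_2\le{\cal N}(v)+c\|\bar D_0v\|_2 .
\label{window}
\end{equation}
Put $\delta=\langle(B-1)^2\rangle^{1/4}$, and discard the windows in which
$\|B-1\|_2>\delta$. They make up a fraction at most $\ell^2\delta^2$ of all
windows. By the Schwarz inequality they contribute at most
$\ell^3\delta\sqrt M=o(1)$ to $[\|v\|_2^2]=\|\eta\|_2^2$. We take the root
mean square of Eq.~(\ref{window}) over the other windows and use
Eqs.~(\ref{hyp}) and (\ref{dbar}). The result is
\begin{equation}
\Theta(t)^{1/4}\ell^{-1/2}\|\eta\|_2
\le[{\cal N}(v)^2]^{1/2}+c\|\nabla\eta\|_2+o(1).
\label{rms}
\end{equation}

It remains to replace $|v|^2$ by $\sigma$. The heat kernel of the torus is a
sum of images of the planar kernel $K_t$. The direct term contributes at most
$S_t\rho$. The other images of the support of $v$ lie at distance at least
$\sqrt\ell$ from $Q$, and the mass of $K_t$ beyond that distance is
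$e^{-\ell/4t}$. By Young's inequality,
\[
{\cal N}(v)^2\le\|S_t\sigma\|_2+\|S_t(\rho-\sigma)\|_2
+e^{-\ell/4t}\|\rho\|_2 .
\]
The middle term is at most $\int|\rho-\sigma|(x)\,\|K_t(\cdot-x)\|_2\,d^2x$.
The weight in this integral is an integrable function of the position of $x$
relative to $Q$. The average of the middle term is therefore a fixed multiple
of $\langle|\rho-\sigma|\rangle$ at most, and tends to zero. The Schwarz
inequality applied to the other two terms gives
\[
[{\cal N}(v)^2]\le\ell\left\langle(S_t\sigma)^2\right\rangle^{1/2}
+\ell\,e^{-\ell/4t}\sqrt M+o(1).
\]
We insert this in Eq.~(\ref{rms}), divide by $\sqrt\ell$, and take the lower
limit along the sequence. Letting $\ell\to\infty$ proves Eq.~(\ref{stable}).

We can now finish the lower bounds. Take any sequence of nearly minimal
states. Measure lengths in units of $b^{-1/2}$ and divide $\phi$ by $\sqrt r$.
By Eq.~(\ref{apriori}), the rescaled states have bounded
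$\langle\rho^2\rangle$, while $\langle|\bar D\phi|^2\rangle=O(r/b)$ and
$\langle(B-1)^2\rangle=O(r^2/b^2)$. So Eq.~(\ref{stable}) applies. Returning
to the original units, the choice $\sigma=\rho/r$ gives
\begin{equation}
\langle\rho^2\rangle\ge\beta r^2-o(r^2).
\label{quartic}
\end{equation}
We claim also that
\begin{equation}
W\ge\gamma k^2b-o(r^2).
\label{coulomb}
\end{equation}
This is trivial along a subsequence with $k^2b/r^2\to0$, so we may assume that
$k^2b/r^2$ is bounded below. By Gauss' law,
\begin{equation}
\sigma\equiv1+{\nabla^2A_0\over kb}
={\rho\over r}+{\rho(A_0-a)\over kb}-{B-b\over b} .
\label{sigma}
\end{equation}
The mean modulus of the second term on the right is at most
$\sqrt{2rR}/kb=O(\sqrt{r/b})$, and that of the third is $O(r/b)$. Thus this
$\sigma$ is admissible in Eq.~(\ref{stable}). In terms of its Fourier
coefficients,
\begin{equation}
W=k^2b\int_0^\infty\left(I(t)-1\right)dt,\qquad
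I(t)=\sum_p|\sigma_p|^2e^{-2tp^2/b}.
\label{laplace}
\end{equation}
Equation (\ref{stable}) says that $\liminf I(t)\ge\Theta(t)$, and Fatou's lemma
gives Eq.~(\ref{coulomb}).

For $\lambda\ge1$ we insert Eqs.~(\ref{quartic}) and (\ref{coulomb}) in
Eq.~(\ref{ident}) and obtain
\begin{equation}
{\cal E}\ge{b^2\over2}+{\lambda\over8}+g(r)+\gamma k^2b+R-o(r^2).
\label{lower}
\end{equation}
In case (i), $g(r)\ge kb^{3/2}+\Lambda k^2b/8-o(b)$, which proves
Eq.~(\ref{main}). In case (iii), Eqs.~(\ref{upper}), (\ref{convex}) and
(\ref{lower}) prove Eq.~(\ref{cross}) and $r/r_*\to1$.

For case (ii) we return to Eq.~(\ref{psi}). Let $\tilde u=u$ where
$u\le\epsilon^{-1/4}$, and $\tilde u=0$ elsewhere. Since
$\langle|u-\tilde u|\rangle\le\epsilon^{1/4}\langle u^2\rangle\to0$ and
$r/(k\sqrt b)\to1$, we may take $\sigma=\tilde u$ in Eq.~(\ref{stable}). Hence
$\liminf\langle\tilde u^2\rangle\ge\beta$, while $\langle\tilde u\rangle\to1$.
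Where $u>\epsilon^{-1/4}$, Eq.~(\ref{psi:a}) makes $\Psi$ positive. Equation
(\ref{psi:b}) therefore gives
\[
\liminf\langle\Psi\rangle\ge
\left({\lambda\over8}+{3\over392}\right)\beta-{1\over56}
=C_\lambda-\left(\gamma+{1\over7}-{13\over98}\beta\right).
\]
The last bracket lies between $2.6\times10^{-5}$ and $2.8\times10^{-5}$. This
proves Eq.~(\ref{typeone}).

The proof also describes the states. In case (i) the upper and lower bounds
agree, so every sequence of nearly minimal states has
\begin{equation}
R=o(b),\qquad W=\gamma k^2b+o(b),\qquad
(\lambda-1)\left(\langle\rho^2\rangle-\beta r^2\right)=o(b).
\label{equal}
\end{equation}
The integral of $(\Theta-I)_+$ tends to zero by dominated convergence, since
$I\ge1$. By Eqs.~(\ref{laplace}) and (\ref{equal}), so does the integral of
$|\Theta-I|$. As $I$ is decreasing and $\Theta$ is continuous,
$I(t)\to\Theta(t)$ for every $t>0$. The continuity theorem for Laplace
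transforms now yields
\begin{equation}
\sum_{s_1<p^2/2\pi b<s_2}|\sigma_p|^2\;\longrightarrow
\sum_{n\in{\cal T},\;s_1<|n|^2<s_2}e^{-\pi|n|^2},
\label{bragg}
\end{equation}
whenever $s_1$ and $s_2$ are not values of $|n|^2$. Up to its sign,
$kb(\sigma-1)$ is the total electric charge density. Its diffraction pattern,
averaged over directions, thus converges to the Bragg rings of the triangular
vortex lattice, with the correct intensities.

We turn to the critical fields and the magnetization. In an applied field
$H>0$ the ground state minimizes ${\cal E}-Hb$; we call the infimum $G(H)$.
The Meissner state gives zero, so flux enters at $H_{c1}=\inf_{b>0}F(b)/b$.
This number is finite by Eq.~(\ref{upper}). It is positive, because
Eq.~(\ref{jac}) with $Z=\rho$ gives the Bogomol'nyi bound
${\cal E}\ge{1\over2}\min(1,\sqrt\lambda)\,b$. Next, a constant $\alpha$ in
Eq.~(\ref{dual}) gives
\begin{equation}
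{\cal E}-Hb\ge{b^2\over2}\left(1+{k^2\over r}\right)-Hb
+{\lambda\over8}(1-r)^2\ge{\lambda\over8}(1-2r)-{H^2r\over2k^2}.
\label{gibbs}
\end{equation}
For $H>H_{c1}$ we have $G(H)<0$, and every state with ${\cal E}-Hb<0$
satisfies
\begin{equation}
b>0,\qquad r>{\lambda k^2\over4H^2+2\lambda k^2}.
\end{equation}
Flux and condensate therefore coexist at all fields above $H_{c1}$. In other
words, $H_{c2}=\infty$ for all $k>0$ and $\lambda>0$. The reason is that flux
carries charge, and only the condensate can neutralize it.

The magnetization cannot be found by simply differentiating Eq.~(\ref{main}),
whose error term is not known to be smooth. We use instead the virial method
of Ref.~\cite{dgr}. At equilibrium, ${\cal E}-Hb$ is stationary under
multiplication of $\phi$ by a constant and under dilation of the state
together with its cell. Any state with ${\cal E}-Hb<0$ can be made stationary
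in this sense by minimizing over the two parameters; the first inequality in
Eq.~(\ref{gibbs}) shows that the minimum is attained. Put
$E_D=\langle|{\bf D}\phi|^2\rangle/2$ and $U=\langle\rho A_0^2\rangle/2$.
Differentiating Eq.~(\ref{dual}) at its maximizer, we find the two conditions
\[
U=E_D+{\lambda\over4}\langle\rho^2-\rho\rangle,\qquad
Hb=E_D+\langle B^2\rangle+2U+W .
\]
They combine into
\begin{equation}
Hb={3\over2}{\cal E}+{1\over4}\langle B^2\rangle-{1\over2}W
-{\lambda\over16}\langle\rho^2\rangle+{\lambda\over4}r-{3\lambda\over16}.
\label{virial}
\end{equation}

Consider such stationary states with ${\cal E}-Hb\le G(H)+o(H)$ as
$H\to\infty$. We have ${\cal E}\ge b^2/2$ and
$G(H)\le F(H)-H^2=-H^2/2+O(H^{3/2})$, so $b/H\to1$. Since
$G(H)\le F(b)-Hb$, these states are nearly minimal. Equations (\ref{apriori})
and (\ref{virial}) give $H=b+{3\over2}k\sqrt b+O(1)$. Thus, for every
$\lambda>0$,
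\begin{equation}
r=k\sqrt H+O(H^{1/4}),\qquad H-b={3\over2}k\sqrt H+O(1).
\end{equation}
For $\lambda\ge1$, Eq.~(\ref{equal}) gives in addition
$\langle B^2\rangle=b^2+(\langle\rho^2\rangle-r^2)/4+o(b)$. The terms after
${3\over2}{\cal E}$ in Eq.~(\ref{virial}) then add up to
$b^2/4-C_\lambda k^2b/2+o(b)$. Hence
$H=b+{3\over2}k\sqrt b+C_\lambda k^2+o(1)$, or
\begin{equation}
H-b={3\over2}k\sqrt H-\left({9\over8}-C_\lambda\right)k^2+o(1).
\label{magn}
\end{equation}
The diamagnetic response of an ordinary type II superconductor falls to zero
at $H_{c2}$. That of the anyon superconductor grows without bound.

Statement (iii) shows what becomes of the ordinary transition. Dividing
Eq.~(\ref{cubic}) by $b^3$, one sees that its hypothesis holds whenever
$k\to0$ and $\liminf b\ge\lambda/2$. Just below $b=\lambda/2$, where
$k^{2/3}\ll\lambda-2b\ll1$, the root is Abrikosov's value
$r_*\simeq(\lambda-2b)/\Lambda$. At the former critical field and at fixed $b$
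above it, the condensate is
\begin{equation}
r\simeq\left({\lambda^2k^2\over2\Lambda}\right)^{1/3}\quad(b=\lambda/2),
\qquad
r\simeq{kb\over\sqrt{b-\lambda/2}}\quad(b>\lambda/2).
\end{equation}
The transition is thus rounded over a range of induction of order $k^{2/3}$.

We close with the limits of these results and the questions that remain. The
sharp coefficients rest on the theorem quoted from Ref.~\cite{oai}, whose
proof is computer assisted. The absence of $H_{c2}$, the term $kb^{3/2}$, and
the leading behavior of the condensate and of the magnetization do not depend
on it. For $\lambda<1$ we have only bracketed the coefficient of $k^2b$, and
we expect the triangular value to be exact there too. Equation (\ref{bragg})
does not exclude a polycrystal, and we have not shown that the ground state is
exactly a lattice at any finite field. All our statements concern the
classical theory Eq.~(\ref{lag}), with constant $k$ and no external charge.
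When it is used as an effective theory of anyons, the field must stay below
the scale set by the fermion mass, and statement (iii) is then the relevant
one. It would be of interest to learn how the fermions, which can also carry
the neutralizing charge, modify the mixed state beyond that scale.

\end{document}
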